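\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=1in, rmargin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[The equation for $(n-1)$-quaternionic PSH functions]{A short solution of the Monge-Amp\`ere equation for $(n-1)$-quaternionic PSH functions on a hyperK\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu, Xu and Zhang that the Monge-Amp\`ere equation for $(n-1)$-quaternionic plurisubharmonic functions has a unique smooth solution on a compact hyperK\"ahler manifold. On such a manifold the connection Laplacian commutes with $\p\p_J$. One application of the maximum principle then shows that $w=1+u-\inf u$ satisfies $|\Delta w|\le Cw$. As in the work of Fu, Wang and Wu on the complex equation, this bounds $u$ and $\p\p_Ju$ together. No separate $C^0$, $C^1$ or real Hessian estimate is needed.
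\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $M$ be a manifold of real dimension $4n$ carrying complex structures $I,J,K$ with $IJ=-JI=K$, and let $g$ be a Riemannian metric for which all three are isometries. Put
\[
\Omega(X,Y)=g(JX,Y)+i\,g(KX,Y).
\]
This is a non-degenerate form of type $(2,0)$; types always refer to $I$. The manifold is hyperK\"ahler if $d\Omega=0$, or equivalently if $I,J,K$ are parallel for the Levi-Civita connection. Throughout, $M$ is connected and $n\ge2$.

Alesker and Verbitsky \cite{AV} proposed the equation
\begin{equation}
\label{eqn:qma}
(\Omega+\p\p_Ju)^n=e^{f}\Omega^n,\qquad \p_J=J^{-1}\circ\bp\circ J,
\end{equation}
as a quaternionic version of the one solved by Yau \cite{Yau}. It was solved by Alesker \cite{Alesker} on compact flat hyperK\"ahler manifolds, and by Dinew and Sroka \cite{DS} on all compact hyperK\"ahler manifolds.

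In the form-type version of the problem one prescribes the volume form of a metric $\Omega_u$ defined by $\Omega_u^{n-1}=\Omega_0^{n-1}+\p\p_Ju\wedge\Omega^{n-2}$. Its complex prototype was solved by Fu, Wang and Wu \cite{FWW} on K\"ahler manifolds of nonnegative orthogonal bisectional curvature, and by Tosatti and Weinkove \cite{TW} on all compact K\"ahler manifolds. Fu, Xu and Zhang \cite{FXZ} deduced the solvability of the quaternionic problem from the following theorem, whose flat case is due to Gentili and Zhang \cite{GZ}. We write $S_1(\chi)=n\chi\wedge\Omega^{n-1}/\Omega^n$.

\begin{theorem}[Fu--Xu--Zhang]
\label{thm:main}
Suppose that $(M,I,J,K,g,\Omega)$ is compact and hyperK\"ahler. For every smooth strictly positive $(2,0)$-form $\Omega_h$ and every $f\in C^\infty(M,\R)$, exactly one pair $(u,b)\in C^\infty(M,\R)\times\R$ satisfies
\begin{gather}
\label{eqn:psh}
\Big(\Omega_h+\frac1{n-1}\big(S_1(\p\p_Ju)\Omega-\p\p_Ju\big)\Big)^n=e^{f+b}\Omega^n,\\
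\label{eqn:pos}
\Omega_h+\frac1{n-1}\big(S_1(\p\p_Ju)\Omega-\p\p_Ju\big)>0,\qquad \sup_Mu=0.
\end{gather}
\end{theorem}

The proof in \cite{FXZ} rests on four successive estimates. A Cherrier-type inequality and Moser iteration bound $u$, and three maximum principle arguments then bound $du$, $\p\p_Ju$ and $\nabla^2u$. Gentili and Vezzoni \cite{GV1} later proved a priori estimates for a large class of equations containing \eqref{eqn:psh}. They bound $u$ by the Alexandrov-Bakelman-Pucci method, bound the largest eigenvalue in terms of the gradient using a subsolution, and remove the gradient by interpolation.

The proof given here replaces these steps by a single computation, formula \eqref{neq:key} below. By Bochner's formula, the connection Laplacian $\Delta$ of a hyperK\"ahler metric commutes with $\p\p_J$. Hence no curvature terms arise when the maximum principle is applied to $\Delta u-Au$, and without any prior bound on $u$ we find
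\[
|\Delta u|\le C\big(1+u-\inf_Mu\big).
\]
The right hand side is linear in $u$, so the Harnack inequality for the fixed operator $\Delta$ bounds $u$, and therefore $\Delta u$. The equation is then uniformly elliptic. As in the earlier proofs, Evans-Krylov theory and the continuity method finish the argument. No result of \cite{FXZ}, or of any other paper on quaternionic Monge-Amp\`ere equations, is used.

The ingredients have the following sources. The plan of first estimating $\Delta u-Au$ and then deducing the $C^0$ bound is that of Fu, Wang and Wu \cite{FWW} in the complex case. They need their curvature hypothesis for the first step and use Moser iteration for the second. For equation \eqref{eqn:qma}, Gentili and Vezzoni \cite{GV2} use essentially the same test function, cancel the curvature terms in coordinates (see also \cite{DS,BGV}), and take the $C^0$ estimate as known. The commutation formula belongs to standard hyperK\"ahler Hodge theory (cf.\ \cite{Verbitsky}). Our contribution is to observe that this formula makes the plan of \cite{FWW} work for \eqref{eqn:psh} on every compact hyperK\"ahler manifold, with almost no computation.

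In Section \ref{notation} we rewrite the equation in terms of the real Hessian and prove the commutation formula. Section \ref{C0} contains the estimate just described. Section \ref{C2a} checks the hypotheses of the Evans-Krylov theorem, and Section \ref{pmt} completes the proof.

\section{Preliminaries and notation}
\label{notation}

From now on $M$ is compact and hyperK\"ahler. Let $\nabla$ be the Levi-Civita connection and $\Delta=\tr_g\nabla^2$ the connection Laplacian on functions and tensors. We regard the Hessian $\nabla^2u$ as a symmetric endomorphism of $TM$. Traces and determinants are those of real endomorphisms in dimension $4n$. The structure $J$ acts on forms by $(J\chi)(X,Y,\dots)=\chi(JX,JY,\dots)$. A $(2,0)$-form $\chi$ is \emph{$J$-real} if $J\chi=\overline\chi$. It is \emph{strictly positive} if moreover $\chi(Z,J\overline Z)>0$ for all $(1,0)$-vectors $Z\neq0$, that is, $\chi(X,JX)>0$ for all real $X\ne0$. The form $\Omega$ has both properties.

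Since $\Omega$ is complex bilinear and non-degenerate on $(TM,I)$, each $(2,0)$-form $\chi$ determines an $I$-linear endomorphism $\widehat\chi$ of $TM$ by
\[
\chi(X,Y)=\Omega(\widehat\chi X,Y).
\]
For a symmetric endomorphism $E$ we set
\[
P(E)=\frac14(E-IEI-JEJ-KEK),\qquad T(E)=\frac1{n-1}\Big(\frac{\tr E}{4}\,\Id-P(E)\Big).
\]
The bundle maps $\chi\mapsto\widehat\chi$, $P$ and $T$ are parallel, and $P(E)$ commutes with $I,J,K$.

\begin{lemma}
\label{lem:dictionary}
\begin{enumerate}
\item A $(2,0)$-form $\chi$ is $J$-real if and only if $\widehat\chi$ commutes with $J$. In that case $\widehat\chi$ is symmetric and $S_1(\chi)=\frac14\tr\widehat\chi$. A $J$-real form $\chi$ is strictly positive if and only if $\widehat\chi>0$, and then $\chi^n=(\det\widehat\chi)^{1/4}\,\Omega^n$.
\item For a real function $u$ we have $\widehat{\p\p_Ju}=P(\nabla^2u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
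(1) The first claim follows by comparing $\chi(JX,JY)=\Omega(\widehat\chi JX,JY)$ with $\overline{\chi(X,Y)}=\Omega(J\widehat\chi X,JY)$. The real part $g(J\widehat\chi\,\cdot,\cdot)$ of $\chi$ is skew, so $\widehat\chi$ is symmetric when it commutes with $J$. Each tangent space is then an orthogonal sum of $n$ quaternionic lines, on which $\widehat\chi$ acts by real scalars $\mu_1,\dots,\mu_n$. Accordingly $\Omega=\sum\Omega_i$ and $\chi=\sum\mu_i\Omega_i$ with $\Omega_i^2=0$. Thus $S_1(\chi)=\sum\mu_i$, $\chi^n=\mu_1\cdots\mu_n\,\Omega^n$ and $\chi(X,JX)=g(\widehat\chi X,X)$.

(2) We have $\p_Ju(Y)=-\bp u(JY)=-\frac12\big(du(JY)+i\,du(KY)\big)=\frac12\Omega(\nabla u,Y)$. Put $E=\nabla^2u$. As $\Omega$ is parallel,
\[
d\p_Ju\,(X,Y)=\tfrac12\big(\Omega(EX,Y)+\Omega(X,EY)\big).
\]
The $I$-linear part $E'=\frac12(E-IEI)$ of $E$ contributes a $(2,0)$-form to the right hand side, and the antilinear part contributes a $(1,1)$-form. Also $\Omega(X,E'Y)=\Omega(-JE'JX,Y)$, because both sides are complex bilinear with real part $g(E'JX,Y)$. Hence $\widehat{\p\p_Ju}=\frac12(E'-JE'J)=P(E)$.
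\end{proof}

Put $h=\widehat{\Omega_h}>0$. By Lemma \ref{lem:dictionary}, apart from the normalization $\sup_Mu=0$, the problem \eqref{eqn:psh}--\eqref{eqn:pos} is equivalent to
\begin{equation}
\label{eqn:real}
\log\det W_u=4(f+b),\qquad W_u:=h+T(\nabla^2u)>0.
\end{equation}
We need only the following properties of $T$.

\begin{lemma}
\label{lem:T}
\begin{enumerate}
\item $\tr T(E)=\tr E$, and $T(E)$ depends only on $E-IEI$.
\item If $E\ge0$, then $T(E)\ge0$.
\item $\Delta\big(T(\nabla^2u)\big)=T(\nabla^2\Delta u)$ for all $u\in C^\infty(M,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $\tr P(E)=\tr E$, $\tr\Id=4n$ and $P(E)=\frac12(E'-JE'J)$.

(2) For a unit vector $X$, the vectors $X,IX,JX,KX$ are orthonormal, and $4g(P(E)X,X)$ is the trace of $g(E\,\cdot,\cdot)$ on their span. So $4(n-1)g(T(E)X,X)$ is its trace on the orthogonal complement, which is nonnegative.

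(3) Since $g$ is K\"ahler, the Hodge Laplacian $\Box$ commutes with $\p$ and $\bp$. Bochner's formula says that on $(p,0)$-forms, in a unitary frame $Z_k$,
\[
\Box=2\bp^*\bp=-2\sum_k\nabla^2_{Z_k,\overline Z_k}=-\Delta-\sum_kR(Z_k,\overline Z_k).
\]
The last term is the action of the Ricci curvature. It vanishes, because $\Omega^n$ is a nonzero parallel section of the canonical bundle. Thus $\Delta=-\Box$ on $(p,0)$-forms and, by conjugation, on $(0,p)$-forms. Moreover $\Delta$ commutes with the parallel operator $J$. Therefore
\[
\Delta\,\p J^{-1}\bp u=\p\,\Delta J^{-1}\bp u=\p J^{-1}\Delta\,\bp u=\p J^{-1}\bp\,\Delta u .
\]
By Lemma \ref{lem:dictionary}(2) this is the assertion with $P$ in place of $T$. The assertion for $T$ follows, since $\tr\nabla^2u=\Delta u$.
\end{proof}

If $Q$ is symmetric and $c_1\Id\le Q\le c_2\Id$, then (1) and (2) give
\begin{equation}
\label{neq:elliptic}
c_1\tr E\le\tr\big(Q\,T(E)\big)\le c_2\tr E\qquad\text{for all }E\ge0.
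\end{equation}
So for every positive definite field $Q$ the operator
\[
L_Qv=\tr\big(Q\,T(\nabla^2v)\big)
\]
is elliptic, with no term of order zero. The linearization of $u\mapsto\log\det W_u$ is $L_Q$ with $Q=W_u^{-1}$.

\section{\texorpdfstring{$C^0$ Estimate and Bound on $\p\p_Ju$}{C0 Estimate and Bound on ddJu}}
\label{C0}

In this section and the next, $C$ and $C_0$ denote positive constants determined by the hyperK\"ahler manifold, $\Omega_h$ and an upper bound for $\|f\|_{C^2}$.

\begin{theorem}
\label{thm:estimate}
Every smooth solution $(u,b)$ of \eqref{eqn:real} with $\sup_Mu=0$ satisfies
\[
|b|+|u|+|\p\p_Ju|_g\le C,\qquad C_0^{-1}\Id\le W_u\le C_0\Id .
\]
\end{theorem}

We use the following case of the classical Harnack inequality (compare \cite[Section 3]{FWW}).

\begin{lemma}
\label{lem:harnack}
If $w$ is smooth and positive on $M$ and $|\Delta w|\le\kappa w$ for a constant $\kappa$, then $\sup_Mw\le c\,e^{2\kappa}\inf_Mw$, where $c$ depends only on $(M,g)$.
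\end{lemma}

\begin{proof}
Let $w_t=e^{t\Delta}w$. The heat kernel is positive, so $|\p_tw_t|=|e^{t\Delta}\Delta w|\le\kappa w_t$. Hence $e^{-\kappa}w\le w_1\le e^\kappa w$. Let $c$ be the ratio of the maximum to the minimum on $M\times M$ of the heat kernel at time $1$. Then for all $x,y\in M$,
\[
w(x)\le e^\kappa w_1(x)\le c\,e^\kappa w_1(y)\le c\,e^{2\kappa}w(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Write $W=W_u$ and $L=L_{W^{-1}}$. By Lemma \ref{lem:T}(2), $W\le h$ at a maximum point of $u$ and $W\ge h$ at a minimum point. So \eqref{eqn:real} gives $|b|\le C$, and hence
\begin{equation}
\label{neq:det}
C^{-1}\le\det W\le C\qquad\text{on }M.
\end{equation}
Apply $\Delta$ to \eqref{eqn:real}. In an orthonormal frame $e_k$ we get
\begin{equation}
\label{neq:concave}
4\Delta f=\tr(W^{-1}\Delta W)-\sum_k\big|W^{-1/2}(\nabla_{e_k}W)W^{-1/2}\big|^2\le\tr(W^{-1}\Delta W).
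\end{equation}
Since $h>0$, we can fix a constant $A>0$ with $Ah-\Delta h\ge\Id$. By Lemma \ref{lem:T}(3),
\[
T\big(\nabla^2(\Delta u-Au)\big)=(\Delta-A)(W-h).
\]
Therefore
\begin{equation}
\label{neq:key}
\begin{split}
L(\Delta u-Au)&=\tr(W^{-1}\Delta W)-4nA+\tr\big(W^{-1}(Ah-\Delta h)\big)\\
&\ge4\Delta f-4nA+\tr W^{-1}.
\end{split}
\end{equation}

At a maximum point $x_0$ of $\Delta u-Au$ this gives $\tr W^{-1}\le C$. So the eigenvalues of $W(x_0)$ are bounded away from zero, and by \eqref{neq:det} they are also bounded above. By Lemma \ref{lem:T}(1),
\begin{equation}
\label{eqn:trace}
\Delta u=\tr W-\tr h,
\end{equation}
so $\Delta u(x_0)\le C$. Using $W>0$ for the lower bound and the choice of $x_0$ for the upper bound, we obtain on all of $M$
\[
-\tr h<\Delta u\le C+A\big(u-u(x_0)\big)\le C+A\big(u-\inf_Mu\big).
\]

Thus $w=1+u-\inf_Mu$ satisfies $|\Delta w|\le Cw$ and $\inf_Mw=1$. Lemma \ref{lem:harnack} gives $w\le C$, so $|u|+|\Delta u|\le C$. Now \eqref{eqn:trace} bounds the eigenvalues of $W$ from above, and \eqref{neq:det} bounds them away from zero. Finally $\widehat{\p\p_Ju}=\frac14(\Delta u)\Id-(n-1)(W-h)$ is bounded.
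\end{proof}

\section{\texorpdfstring{$C^{2,\alpha}$}{C2,alpha} Estimate}
\label{C2a}

\begin{theorem}
\label{thm:C2a}
There is $\alpha\in(0,1)$, depending on the same data as $C$, such that $\|u\|_{C^{2,\alpha}(M)}\le C$ for every $u$ as in Theorem \ref{thm:estimate}.
\end{theorem}

We apply the Evans-Krylov theorem for concave uniformly elliptic equations, in Caffarelli's form for variable coefficients. Here $\Sym(m)$ is the space of real symmetric $m\times m$ matrices and $B_r\subset\R^m$ is the ball of radius $r$.

\begin{theorem}[{\cite[Theorems 6.6 and 8.1]{CC}}]
\label{thm:EK}
Let $G:\Sym(m)\times B_1\to\R$ be concave in its first variable. Suppose that for some $\Lambda\ge1$, all $x,y\in B_1$ and all $N,N'\in\Sym(m)$ with $N'\ge0$,
\begin{gather*}
\Lambda^{-1}\tr N'\le G(N+N',x)-G(N,x)\le\Lambda\tr N',\\
|G(N,x)-G(N,y)|\le\Lambda(1+|N|)\,|x-y|,\qquad|G(0,x)|\le\Lambda.
\end{gather*}
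Then every bounded $C^2$ solution of $G(D^2u,x)=0$ in $B_1$ satisfies
\[
\|u\|_{C^{2,\alpha}(B_{1/2})}\le C'\big(1+\sup_{B_1}|u|\big),
\]
where $\alpha\in(0,1)$ and $C'$ depend only on $m$ and $\Lambda$.
\end{theorem}

To put \eqref{eqn:real} in this form we write $\log\det$ as a minimum of affine functions, a device used for complex equations in \cite{Wang,TWWY}.

\begin{proof}[Proof of Theorem \ref{thm:C2a}]
Cover $M$ by the balls $B_{1/2}$ of finitely many $I$-holomorphic charts, each defined near $\overline B_1\subset\R^{4n}$. In each chart, write endomorphisms as matrices by means of a smooth orthonormal frame. For $N\in\Sym(4n)$ let $N_x$ be the symmetric endomorphism of $T_xM$ with $g(N_x\p_i,\p_j)=N_{ij}$, where $\p_i$ are the real coordinate fields. Let $D^2u$ be the coordinate Hessian. The mixed Christoffel symbols of a K\"ahler metric vanish, so $\nabla^2u$ and $(D^2u)_x$ have the same $I$-linear part. By Lemma \ref{lem:T}(1), $W_u=h+T((D^2u)_x)$.

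Let $\mathcal Q=\{Q\in\Sym(4n):C_0^{-1}\Id\le Q\le C_0\Id\}$ and define
\[
G(N,x)=\min_{Q\in\mathcal Q}\Big\{\tr\big(Q\,(h(x)+T(N_x))\big)-\log\det Q-4n\Big\}-4\big(f(x)+b\big).
\]
The functions in braces are affine in $N$ and uniformly elliptic by \eqref{neq:elliptic}. Their coefficients are bounded in $C^1(\overline B_1)$ independently of $Q$. Since also $|b|\le C$, the function $G$ satisfies the hypotheses of Theorem \ref{thm:EK} with $\Lambda\le C$.

The inequality $t-1\ge\log t$, applied to the eigenvalues of $Q^{1/2}W_uQ^{1/2}$, gives
\[
\tr(QW_u)-\log\det Q-4n\ge\log\det W_u .
\]
Equality holds for $Q=W_u^{-1}$, which lies in $\mathcal Q$ by Theorem \ref{thm:estimate}. Hence $G(D^2u,x)=0$. As $|u|\le C$, Theorem \ref{thm:EK} gives the estimate.
\end{proof}

\begin{remark}
No bound on the real Hessian was needed. A reader who prefers the version of the Evans-Krylov theorem that assumes such a bound can obtain it from Theorem \ref{thm:estimate} by the following argument (cf.\ \cite{Blocki} and \cite[Section 6]{FXZ}). The bounds on $u$ and $\Delta u$ control $|du|$ by linear theory, and $L=L_{W_u^{-1}}$ is uniformly elliptic. Let $g(\nabla^2u\,X,X)+|du|^2$ attain its maximum over the unit tangent bundle at $X\in T_{x_0}M$. Extend $X$ by parallel transport along the geodesics from $x_0$. Differentiate \eqref{eqn:real} once, and also twice in the direction $X$ as in \eqref{neq:concave}. After commuting covariant derivatives we get, at $x_0$,
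\[
L|du|^2\ge C^{-1}|\nabla^2u|^2-C,\qquad L\big(g(\nabla^2u\,X,X)\big)\ge-C\big(1+|\nabla^2u|\big).
\]
The sum of the left hand sides is nonpositive, so $|\nabla^2u|(x_0)\le C$. Hence $\nabla^2u\le C\,\Id$ on $M$, and $\Delta u\ge-C$ supplies the lower bound.
\end{remark}

\section{Proof of the Main Theorem}
\label{pmt}

Uniqueness and openness both follow from one fact. If $Q$ is a continuous positive definite field, $v\in C^2(M)$ and $c\in\R$, then
\begin{equation}
\label{eqn:kernel}
L_Qv=c\quad\Longrightarrow\quad c=0\ \text{ and $v$ is constant}.
\end{equation}
Indeed, evaluating at a maximum and at a minimum of $v$ gives $c=0$, and then the strong maximum principle applies.

\medskip
\noindent\emph{Uniqueness.} Let $(u,b)$ and $(u',b')$ solve \eqref{eqn:real} with $\sup_Mu=\sup_Mu'=0$. Then
\[
4(b-b')=\log\det W_u-\log\det W_{u'}=L_Q(u-u'),\qquad Q=\int_0^1\big(sW_u+(1-s)W_{u'}\big)^{-1}ds .
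\]
By \eqref{eqn:kernel} and the normalization, $(u,b)=(u',b')$.

\medskip
\noindent\emph{Existence.} Let $f_t=tf+\frac{1-t}4\log\det h$. Let $\mathcal S$ be the set of $t\in[0,1]$ for which
\begin{equation}
\label{eqn:path}
\log\det W_u=4(f_t+b),\qquad W_u>0
\end{equation}
has a solution $(u,b)\in C^\infty(M,\R)\times\R$. The pair $(0,0)$ shows that $0\in\mathcal S$. The $f_t$ are bounded in $C^2$, so Theorems \ref{thm:estimate} and \ref{thm:C2a} apply to \eqref{eqn:path} with $C$, $C_0$ and $\alpha$ independent of $t$. The equation is smooth and elliptic, so every $C^{2,\alpha}$ solution is smooth by Schauder theory \cite[Lemma 17.16]{GT}.

To see that $\mathcal S$ is closed, let $t_j\in\mathcal S$ tend to $t$ and normalize the corresponding solutions by $\sup_Mu_j=0$. A subsequence of $(u_j,b_j)$ converges in $C^2(M)\times\R$ to a pair $(u,b)$ with $u\in C^{2,\alpha}(M)$ and $W_u\ge C_0^{-1}\Id$. This pair solves \eqref{eqn:path} at $t$.

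To see that $\mathcal S$ is open, let $\mathcal X=\{v\in C^{2,\alpha}(M):\int_Mv\,dV_g=0\}$. Consider the map $(u,b)\mapsto\log\det W_u-4b$ from the open set $\{W_u>0\}\subset\mathcal X\times\R$ to $C^\alpha(M)$. At a solution of \eqref{eqn:path}, normalized to have mean zero, its differential is
\[
(v,c)\longmapsto L_{W_u^{-1}}v-4c .
\]
The segment from $L_{W_u^{-1}}$ to $\Delta$ consists of elliptic operators. Hence the differential is Fredholm with the same index as the isomorphism $(v,c)\mapsto\Delta v-4c$, namely zero. It is injective by \eqref{eqn:kernel}, so it is invertible, and the inverse function theorem shows that $\mathcal S$ is open.

Thus $1\in\mathcal S$. Subtracting $\sup_Mu$ from the solution at $t=1$ gives a solution of \eqref{eqn:psh}--\eqref{eqn:pos}, and Theorem \ref{thm:main} is proved.\qed

\begin{remark}
The map $P$ also has the three properties in Lemma \ref{lem:T}. Replacing $T$ by $P$ therefore solves $(\Omega_h+\p\p_Ju)^n=e^{f+b}\Omega^n$ with $\Omega_h+\p\p_Ju>0$ on every compact hyperK\"ahler manifold. This recovers the theorem of Dinew and Sroka \cite{DS}, again without a separate $C^0$ estimate.
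\end{remark}

\end{document}
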